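\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\into}{\int_\Omega}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{N-1}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[A short proof of the sub-supersolution theorem]{A short proof of the sub-supersolution theorem for 1-Laplace type problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sub-supersolution theorem of Mart\'inez Aparicio, Oliva and Petitta for
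\[
\begin{cases}
-\Delta_1u=F(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $\Omega\subset\R^N$ is a bounded Lipschitz open set and $F$ is a Carath\'eodory function. The solution comes from a single minimization and its vector field from the Hahn--Banach Theorem. No iteration, comparison principle or $p$-Laplace approximation is used, and the monotonicity hypothesis of the original statement turns out to be unnecessary. As an application we recover the existence theorem for the concave-convex problem under fewer assumptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^N$ ($N\ge2$) be a bounded open set with Lipschitz boundary and let $F(x,s)$ be a Carath\'eodory function. We are concerned with the Dirichlet problem
\begin{equation}\label{eq:Pb}
\begin{cases}
-\Delta_1u=F(x,u)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
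\end{cases}
\end{equation}
where $\Delta_1u=\dive(Du/|Du|)$. The main result of Mart\'inez Aparicio, Oliva and Petitta in \cite{MOP} (Theorem~3.2 there) states that a bounded solution can be found between a subsolution $w$ and a supersolution $v\ge w$, provided $F+l$ is non-decreasing in $s$ for some increasing, suitably summable function $l(x,s)$. Our purpose is to prove this theorem in a simpler way.

\medskip

The proof in \cite{MOP}, the only one we know of, is a Sattinger iteration for the operator $-\Delta_1u+l(x,u)$. To define the iterates, one solves a problem with absorption by letting $p\to1^+$ in $p$-Laplace problems. To order them, one needs a comparison principle, which is deduced from a density theorem of Demengel, itself proved through a second family of $p$-Laplace problems. Finally, one estimates the iterates and passes to the limit separately in the equation, in the pairing $(z,Du)$ and in the boundary condition.

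\medskip

None of these steps is needed here. We freeze $F(x,\cdot)$ outside $[w(x),v(x)]$ and minimize the corresponding energy. This energy need not be coercive, but it does not increase when a function is cut between $w$ and $v$, and so it has a global minimizer $u$. Minimality gives
\[
\into F(x,u)\varphi\le\|\varphi\|\quad\forall\varphi\in BV(\Omega),\qquad \|u\|\le\into F(x,u)u,
\]
where $\|\cdot\|$ is the total variation including the boundary term. The first inequality produces the vector field by the Hahn--Banach Theorem. The second one then forces both the pairing identity and the boundary condition. Apart from basic properties of $BV(\Omega)$, the only tool we quote is Anzellotti's Green formula, which underlies the very definition of solution. The function $l$ disappears: it is enough that $|F|$ be dominated by an $L^N$ function between $w$ and $v$.

\medskip

The ideas we combine have a history. For the Laplacian, minimizing between a sub- and a supersolution is classical (see \cite[Section~I.2]{St}). The works closest to ours are those of Le \cite{Le} and of Obersnel and Omari \cite{OO} on the prescribed mean curvature equation. To them we owe the variational treatment of sub- and supersolutions in $BV(\Omega)$, by means of one-sided inequalities and of a lattice inequality such as \eqref{eq:lattice}, and the general route to extremal solutions. Lemma~\ref{lem:char} is a form of the known description of the subdifferential of the total variation (\cite{ABCM,KS}), and the truncation argument for boundedness is that of Orsina and Ponce \cite[Theorem~3]{OP}. We prove these facts below instead of quoting them. Our contribution is to show that they suffice for the theorem of \cite{MOP}, with its critical summability $L^N$ and its notion of solution.

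\medskip

In \cite{MOP} the theorem is applied to concave-convex problems modelled on $F(x,s)=\lambda f(x)s^{-\gamma}+s^q$. This application becomes shorter too, since we can take two constants as $w$ and $v$ and need not pass to the limit in the vector fields.

\medskip

Section~\ref{sec:prel} contains the notation and two elementary lemmas. The main theorem is proved in Section~\ref{sec:main}, where we also obtain the least and the greatest solution. Section~\ref{sec:appl} treats the concave-convex problem.

\section{Preliminaries}\label{sec:prel}

We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a^+=a\vee0$. For $k>0$ we set
\[
T_k(s):=(s\wedge k)\vee(-k),\qquad G_k(s):=s-T_k(s).
\]
Inequalities between functions are meant almost everywhere, and subsequences are not relabelled.

\subsection{Functions of bounded variation}

We use on $BV(\Omega)$ the norm
\[
\|u\|:=\into|Du|+\int_{\partial\Omega}|u|\dH,
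\]
and the following standard facts (see \cite[Chapter~3]{AFP}). The number $\|u\|$ is the total variation in $\R^N$ of the extension of $u$ by zero. In particular, it is lower semicontinuous with respect to $L^1(\Omega)$ convergence. A sequence bounded in this norm has a subsequence converging in $L^1(\Omega)$ and a.e.\ to a function in $BV(\Omega)$. Finally, the Sobolev inequality
\[
\|u\|_{L^{\frac N{N-1}}(\Omega)}\le\mathcal S_1\|u\|
\]
holds, so that $\xi u\in L^1(\Omega)$ whenever $\xi\in L^N(\Omega)$ and $u\in BV(\Omega)$.

\begin{lemma}\label{lem:lattice}
Let $u,\varphi\in BV(\Omega)$ and $k>0$. Then $u\wedge\varphi$, $u\vee\varphi$, $T_k(u)$ and $G_k(u)$ belong to $BV(\Omega)$, and
\begin{align}
\|u\wedge\varphi\|+\|u\vee\varphi\|&\le\|u\|+\|\varphi\|,\label{eq:lattice}\\
\|T_k(u)\|+\|G_k(u)\|&\le\|u\|.\label{eq:split}
\end{align}
\end{lemma}

\begin{proof}
Extend $u$ and $\varphi$ by zero and let $u_\varepsilon,\varphi_\varepsilon$ be their mollifications, so that $\int_{\R^N}|\nabla u_\varepsilon|\le\|u\|$ and $\int_{\R^N}|\nabla\varphi_\varepsilon|\le\|\varphi\|$. Almost everywhere in $\R^N$ one has
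\[
|\nabla(u_\varepsilon\wedge\varphi_\varepsilon)|+|\nabla(u_\varepsilon\vee\varphi_\varepsilon)|=|\nabla u_\varepsilon|+|\nabla\varphi_\varepsilon|,
\qquad
|\nabla T_k(u_\varepsilon)|+|\nabla G_k(u_\varepsilon)|=|\nabla u_\varepsilon|.
\]
Integrate, let $\varepsilon\to0^+$, and use the lower semicontinuity of the total variation in $L^1(\R^N)$.
\end{proof}

\subsection{Bounded vector fields and the Dirichlet problem}

In this subsection
\[
\text{either}\quad \xi\in L^N(\Omega),\ X:=BV(\Omega),\qquad\text{or}\quad \xi\in L^1(\Omega),\ X:=BV(\Omega)\cap L^\infty(\Omega).
\]
The second case is needed only in Section~\ref{sec:appl}. Suppose that
\begin{equation}\label{eq:field}
z\in L^\infty(\Omega)^N,\qquad|z|\le1,\qquad-\dive z=\xi\ \text{ in }\mathcal D'(\Omega).
\end{equation}
For $\varphi\in X$, Anzellotti \cite[Section~1]{An} proved that the distribution $(z,D\varphi):=\dive(\varphi z)-\varphi\dive z$ is a measure in $\Omega$ with $|(z,D\varphi)|\le|D\varphi|$, that $z$ has an outer normal trace $[z,\nu]$ on $\partial\Omega$ with $|[z,\nu]|\le1$, and that the following Green formula holds:
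\begin{equation}\label{eq:Green}
\into\xi\varphi=\into(z,D\varphi)-\int_{\partial\Omega}\varphi[z,\nu]\dH.
\end{equation}

\begin{defin}\label{def:datum}
A function $u\in X$ \emph{solves the Dirichlet problem with datum $\xi$} if there is a field $z$ satisfying \eqref{eq:field} and
\begin{equation}\label{eq:calib}
(z,Du)=|Du|\ \text{ as measures in }\Omega,\qquad |u|+u[z,\nu]=0\ \ \mathcal H^{N-1}\text{-a.e.\ on }\partial\Omega.
\end{equation}
\end{defin}

The next lemma eliminates the vector field from the rest of the paper.

\begin{lemma}\label{lem:char}
A function $u\in X$ solves the Dirichlet problem with datum $\xi$ if and only if
\begin{equation}\label{eq:char}
\into\xi\varphi\le\|\varphi\|\quad\forall\varphi\in X\qquad\text{and}\qquad\|u\|\le\into\xi u.
\end{equation}
In this case one also has
\begin{equation}\label{eq:Gk}
\|G_k(u)\|\le\into\xi\,G_k(u)\quad\forall k>0.
\end{equation}
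\end{lemma}

\begin{proof}
If $z$ satisfies \eqref{eq:field} and $\varphi\in X$, then \eqref{eq:Green} gives
\begin{equation}\label{eq:defect}
\|\varphi\|-\into\xi\varphi=\into\big(|D\varphi|-(z,D\varphi)\big)+\int_{\partial\Omega}\big(|\varphi|+\varphi[z,\nu]\big)\dH.
\end{equation}
On the right we integrate a non-negative measure and a non-negative function. For $\varphi=u$, both vanish exactly when \eqref{eq:calib} holds. Hence every solution satisfies \eqref{eq:char}.

Conversely, assume \eqref{eq:char}. By the first inequality, $\nabla\varphi\mapsto\into\xi\varphi$ is a well-defined linear functional of norm at most $1$ on the subspace $\{\nabla\varphi:\varphi\in C_c^1(\Omega)\}$ of $L^1(\Omega)^N$. By the Hahn--Banach Theorem it is represented by some $z\in L^\infty(\Omega)^N$ with $|z|\le1$, which is \eqref{eq:field}. The second inequality and \eqref{eq:defect} with $\varphi=u$ then give \eqref{eq:calib}.

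Finally, \eqref{eq:split} and \eqref{eq:char} yield $\|G_k(u)\|\le\|u\|-\|T_k(u)\|\le\into\xi u-\into\xi\,T_k(u)$, which is \eqref{eq:Gk}.
\end{proof}

\section{Existence between a sub- and a supersolution}\label{sec:main}

Let $F\colon\Omega\times\R\to\R$ be a Carath\'eodory function. The following sub- and supersolutions are those of \cite[Definition~3.1]{MOP}, written in terms of $\xi=-\dive z$.

\begin{defin}\label{def:sol}
Let $u\in BV(\Omega)$ with $F(x,u)\in L^N(\Omega)$ solve the Dirichlet problem with some datum $\xi\in L^N(\Omega)$. We call $u$ a \emph{subsolution} to \eqref{eq:Pb} if $\xi\le F(x,u)$, a \emph{supersolution} if $\xi\ge F(x,u)$, and a \emph{solution} if $\xi=F(x,u)$.
\end{defin}

If $u$ has datum $\xi\in L^N(\Omega)$, then \eqref{eq:char} gives $\|u+\varphi\|\ge\into\xi(u+\varphi)\ge\|u\|+\into\xi\varphi$ for all $\varphi\in BV(\Omega)$. Therefore a subsolution $w$ and a supersolution $v$ satisfy
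\begin{align}
\|w-\psi\|-\|w\|&\ge-\into F(x,w)\psi\qquad\text{for all }0\le\psi\in BV(\Omega),\label{eq:sub}\\
\|v+\psi\|-\|v\|&\ge\into F(x,v)\psi\qquad\text{for all }0\le\psi\in BV(\Omega).\label{eq:super}
\end{align}
We shall use nothing else about them, and we state the main theorem accordingly.

\begin{theorem}\label{th:main}
Let $w\le v$ be a subsolution and a supersolution to \eqref{eq:Pb} or, more generally, two functions in $BV(\Omega)$ satisfying \eqref{eq:sub} and \eqref{eq:super}. Assume that there is $m\in L^N(\Omega)$ such that
\begin{equation}\label{eq:m}
|F(x,s)|\le m(x)\quad\text{for a.e.\ }x\in\Omega\text{ and all }s\in[w(x),v(x)].
\end{equation}
Then \eqref{eq:Pb} has a solution $u\in BV(\Omega)\cap L^\infty(\Omega)$ with $w\le u\le v$.
\end{theorem}

\begin{remark}\label{rem:MOP}
Theorem~\ref{th:main} contains \cite[Theorem~3.2]{MOP}. Among the hypotheses of that result, $l(x,\cdot)$ is increasing, $F(x,\cdot)+l(x,\cdot)$ is non-decreasing, and $l(x,w),l(x,v)\in L^N(\Omega)$. For $s\in[w(x),v(x)]$ these give
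\[
F(x,w)+l(x,w)-l(x,v)\le F(x,s)\le F(x,v)+l(x,v)-l(x,w),
\]
so \eqref{eq:m} holds with $m=|F(x,w)|+|F(x,v)|+l(x,v)-l(x,w)$. Monotonicity was used only on $[w(x),v(x)]$, and the other conditions imposed on $l$ in \cite{MOP} were not used at all. Unlike the existence of $l$, condition \eqref{eq:m} does not force $F(x,\cdot)$ to have bounded variation.
\end{remark}

\begin{remark}
In \cite{MOP} a solution is defined as a function which is both a sub- and a supersolution. Our solutions clearly have this property. The converse follows from Theorem~\ref{th:main} with $w=v$, so the two notions agree.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $s\in\R$ and $\varphi\in BV(\Omega)$ define
\[
H(x,s):=\int_0^sF\big(x,(t\wedge v(x))\vee w(x)\big)\,\mathrm dt,\qquad E(\varphi):=\|\varphi\|-\into H(x,\varphi).
\]
For a.e.\ $x$, the function $H(x,\cdot)$ is $C^1$ and $|\partial_sH(x,s)|\le m(x)$. In particular, $E$ is finite on $BV(\Omega)$. Let $K:=\{\varphi\in BV(\Omega):w\le\varphi\le v\}$.

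\smallskip
\textbf{Step 1.} $E$ attains its minimum over $K$.

For $\varphi\in K$ we have $|H(x,\varphi)|\le m(|w|+|v|)\in L^1(\Omega)$. Hence a minimizing sequence is bounded in $BV(\Omega)$, and a subsequence converges in $L^1(\Omega)$ and a.e.\ to some $u\in K$. By lower semicontinuity and dominated convergence, $E(u)=\min_KE$.

\smallskip
\textbf{Step 2.} $u$ minimizes $E$ over all of $BV(\Omega)$.

Let $\varphi\in BV(\Omega)$. Using \eqref{eq:lattice} and then \eqref{eq:super} or \eqref{eq:sub}, we get
\begin{align}
\|\varphi\|-\|\varphi\wedge v\|&\ge\|\varphi\vee v\|-\|v\|\ge\into F(x,v)(\varphi-v)^+,\label{eq:cut}\\
\|\varphi\|-\|\varphi\vee w\|&\ge\|\varphi\wedge w\|-\|w\|\ge-\into F(x,w)(w-\varphi)^+.\notag
\end{align}
By the definition of $H$, the two integrands on the right, with their signs, are $H(x,\varphi)-H(x,\varphi\wedge v)$ and $H(x,\varphi)-H(x,\varphi\vee w)$. Thus $E(\varphi)\ge E(\varphi\wedge v)$ and $E(\varphi)\ge E(\varphi\vee w)$ for every $\varphi\in BV(\Omega)$. Since $(\varphi\wedge v)\vee w\in K$, it follows that
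\[
E(\varphi)\ge E(\varphi\wedge v)\ge E\big((\varphi\wedge v)\vee w\big)\ge E(u).
\]

\smallskip
\textbf{Step 3.} $u$ is a solution.

Let $\varphi\in BV(\Omega)$ and $0<t<1$. Step~2 and the convexity of the norm give
\[
\into\frac{H(x,u+t\varphi)-H(x,u)}t\le\frac{\|u+t\varphi\|-\|u\|}t\le\|u+\varphi\|-\|u\|.
\]
The integrand is dominated by $m|\varphi|$ and, since $u\in K$, it tends to $F(x,u)\varphi$ as $t\to0^+$. Therefore
\[
\into F(x,u)\varphi\le\|u+\varphi\|-\|u\|\le\|\varphi\|.
\]
Taking $\varphi=-u$ in the first inequality, we also get $\|u\|\le\into F(x,u)u$. So \eqref{eq:char} holds with $\xi=F(x,u)\in L^N(\Omega)$, and $u$ is a solution by Lemma~\ref{lem:char}.

\smallskip
\textbf{Step 4.} $u$ is bounded.

By \eqref{eq:Gk} and the H\"older and Sobolev inequalities,
\[
\|G_k(u)\|\le\into\xi\,G_k(u)\le\mathcal S_1\|\xi\|_{L^N(\{|u|>k\})}\|G_k(u)\|.
\]
For $k$ large we have $\mathcal S_1\|\xi\|_{L^N(\{|u|>k\})}<1$. Then $G_k(u)=0$, that is, $|u|\le k$.
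\end{proof}

As observed in \cite[Remark~3.4]{MOP}, the Sattinger iteration also yields extremal solutions. This by-product is not lost when monotonicity is dropped.

\begin{proposition}\label{prop:extremal}
Under the assumptions of Theorem~\ref{th:main}, the set $\Sigma$ of solutions to \eqref{eq:Pb} lying between $w$ and $v$ is contained in $L^\infty(\Omega)$ and has a least and a greatest element.
\end{proposition}

\begin{proof}
Step~4 above applies to every solution. By \eqref{eq:char}, $\|u\|\le\into m(|w|+|v|)$ for $u\in\Sigma$. Moreover, \eqref{eq:char} with $\xi=F(x,u)$ passes to a.e.\ limits of sequences in $\Sigma$, by dominated convergence and lower semicontinuity. So the non-empty set $\Sigma$ is compact in $L^1(\Omega)$, and some $u_1\in\Sigma$ minimizes $\into u$ over $\Sigma$.

Given $u_2\in\Sigma$, we claim that $y:=u_1\wedge u_2$ satisfies \eqref{eq:super} in place of $v$. For $0\le\psi\in BV(\Omega)$ and $0<t<1$, put $\varphi:=y+t\psi$ and $\psi_t:=(\varphi-u_1)^+/t$. Then
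\[
0\le\psi_t\le\psi,\qquad \varphi\wedge u_1\wedge u_2=y,\qquad \big((\varphi\wedge u_1)-u_2\big)^+=t(\psi-\psi_t).
\]
Inequality \eqref{eq:cut} holds for every supersolution. Applying it to the pairs $(\varphi,u_1)$ and $(\varphi\wedge u_1,u_2)$ and adding, we obtain
\[
\|y+\psi\|-\|y\|\ge\frac{\|\varphi\|-\|y\|}t\ge\into F(x,u_1)\psi_t+\into F(x,u_2)(\psi-\psi_t).
\]
As $t\to0^+$ we have $\psi_t\to\psi\chi_{\{u_1\le u_2\}}$ a.e., so the right-hand side tends to $\into F(x,y)\psi$. This proves the claim.

Theorem~\ref{th:main} for the pair $w\le y$ now gives $u_3\in\Sigma$ with $u_3\le y\le u_1$. By the choice of $u_1$ these three functions coincide, whence $u_1\le u_2$. The greatest element is obtained by replacing $F(x,s)$, $w$, $v$ with $-F(x,-s)$, $-v$, $-w$.
\end{proof}

\section{An application to the concave-convex problem}\label{sec:appl}

We now take, for $\lambda>0$ and $s\ge0$,
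\begin{equation}\label{eq:cc}
F(x,s)=\lambda h(s)f(x)+g(x,s).
\end{equation}
Here $0<f\in L^{N,\infty}(\Omega)$, and $h\colon[0,\infty)\to[0,\infty]$ is continuous, finite on $(0,\infty)$, with $h(0)=\infty$. The function $g$ is Carath\'eodory and $0\le g(x,s)\le\kappa(s)$, where $\kappa\colon[0,\infty)\to[0,\infty)$ is continuous and $\kappa(0)=0$. The embedding $BV(\Omega)\hookrightarrow L^{\frac N{N-1},1}(\Omega)$ (see \cite{Al}) and the H\"older inequality in Lorentz spaces provide $C>0$ such that
\begin{equation}\label{eq:Lorentz}
\into(1+f)|\varphi|\le C\|\varphi\|\quad\forall\varphi\in BV(\Omega).
\end{equation}

\begin{theorem}\label{th:cc}
Let $F$ be as in \eqref{eq:cc}. There is $\overline\lambda>0$ such that, for $0<\lambda\le\overline\lambda$, some positive $u\in BV(\Omega)\cap L^\infty(\Omega)$ satisfies $F(x,u)\in L^1(\Omega)$ and solves the Dirichlet problem with datum $F(x,u)$.
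\end{theorem}

\begin{remark}
This is \cite[Theorem~4.3]{MOP} without its monotonicity assumptions and without the bound $h(s)\le s^{-\gamma}$. The fact that the strength of the singularity does not affect the $BV$ estimate was discovered in \cite{MOP2}, and the use of a constant test function below comes from there.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:cc}]
Fix $M>0$ with $C\kappa(M)\le1$, and then $\overline\lambda>0$ with $C\overline\lambda h(M)\le1$. Let $0<\lambda\le\overline\lambda$, so that $F(x,M)\le(1+f)/C$.

\smallskip
\textbf{Step 1.} Truncated problems.

The Carath\'eodory function $F_n(x,s):=F(x,s^+)\wedge n$ is bounded and non-negative, so $w=0$ satisfies \eqref{eq:sub} for $F_n$. The constant $v=M$ satisfies \eqref{eq:super}, because by \eqref{eq:Lorentz}
\[
\|M+\psi\|-\|M\|=\|\psi\|\ge\into F_n(x,M)\psi\qquad\text{for all }0\le\psi\in BV(\Omega).
\]
Theorem~\ref{th:main} gives $0\le u_n\le M$ solving the Dirichlet problem with datum $\xi_n:=F_n(x,u_n)\ge0$. By \eqref{eq:char} with $\varphi=M$,
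\[
\|u_n\|\le\into\xi_nu_n\le\into\xi_nM\le M\mathcal H^{N-1}(\partial\Omega).
\]
Hence, along a subsequence, $u_n\to u\in BV(\Omega)$ in $L^1(\Omega)$ and a.e., with $0\le u\le M$. Moreover $\xi_n\to\xi:=F(x,u)$ a.e., the limit being taken in $[0,\infty]$.

\smallskip
\textbf{Step 2.} The limit satisfies \eqref{eq:char}.

The Fatou Lemma gives $\into\xi\varphi\le\|\varphi\|$ for $0\le\varphi\in BV(\Omega)$. The choice $\varphi=1$ shows that $\xi\in L^1(\Omega)$, and so $u>0$ a.e., since $F(x,0)=\infty$. For any $\varphi\in BV(\Omega)\cap L^\infty(\Omega)$ we deduce, using \eqref{eq:lattice},
\[
\into\xi\varphi\le\into\xi\varphi^+\le\|\varphi^+\|\le\|\varphi\|.
\]
Next, for $0<k<M$ we have
\[
0\le\xi_nG_k(u_n)\le M\Big(\lambda f\max_{[k,M]}h+\max_{[0,M]}\kappa\Big)\in L^1(\Omega).
\]
We may therefore pass to the limit in \eqref{eq:Gk} for $u_n$, obtaining $\|G_k(u)\|\le\into\xi\,G_k(u)\le\into\xi u$. As $k\to0^+$, lower semicontinuity yields $\|u\|\le\into\xi u$. Lemma~\ref{lem:char} concludes the proof.
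\end{proof}

\end{document}
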